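\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title[Nodal symplectic spheres]{Nodal symplectic spheres of unbounded degree on surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov and Miyaoka bounded the canonical degree of a curve of given geometric genus on a minimal surface of general type with $c_1^2>c_2$. We show that no such bound holds for symplectic curves with positive nodes, even for the K\"ahler forms of these same surfaces. First, every non-rational smooth complete intersection surface contains arbitrarily many symplectic spheres of degree one which meet each other positively. Hence it contains nodal symplectic spheres of every degree. Second, a sufficiently ample surface in a smooth projective threefold contains nodal symplectic spheres of unbounded degree if and only if the polarization is nonzero on the second homotopy group of the threefold.
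\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is whether the scarcity of rational curves on a surface of general type is a property of the underlying symplectic manifold. A \emph{nodal symplectic curve} in a symplectic four-manifold $(X,\omega)$ is an immersed closed oriented surface on which $\omega$ is positive, and whose only singularities are transverse double points of positive sign (see \cite{Sh}). Its \emph{degree} is its symplectic area. It is \emph{irreducible} if its domain is connected, and then its \emph{genus} is the genus of the domain.

For algebraic curves there are strong restrictions. Segre \cite{Se} proved that a smooth surface of degree $d\geq 3$ in $\PP^3$ has at most $(d-2)(11d-6)$ lines. A very general surface of degree $d\ge5$ has no rational curves at all \cite{Cl}. Bogomolov \cite{Bo} proved that on a minimal surface of general type with $c_1^2>c_2$, the curves of a given geometric genus form a bounded family. Miyaoka \cite{Mi} made this effective: on such a surface, an irreducible curve $C$ of geometric genus $g$ satisfies
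\begin{equation}\label{eq:BM}
K_X\cdot C\leq a(2g-2)+b,
\end{equation}
where $a$ and $b$ depend only on the Chern numbers.

Every term of (\ref{eq:BM}) makes sense for a nodal symplectic curve. So one can ask whether (\ref{eq:BM}), or any bound depending only on $(X,\omega)$ and $g$, holds for these curves. The parallel question for lower bounds on $C^2$ is studied in \cite{Do}. To our knowledge the question for the canonical degree has been open, even for spheres on the quintic surface. We answer it in the negative. Throughout, a smooth projective surface carries any K\"ahler form in its hyperplane class.

\begin{thm}\label{thm:ci}
Let $X\subset\PP^N$ be a smooth complete intersection surface with $K_X=\OO_X(\kappa)$, $\kappa\geq0$. For any positive integers $m$ and $\ell$, there is a nodal symplectic curve in $X$ consisting of $m$ embedded spheres of degree one, any two of which meet in at least $\ell$ points.
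\end{thm}

\begin{cor}\label{cor:ci}
For any $m\geq2$ and $g\geq0$, such a surface contains an irreducible nodal symplectic curve $C$ of degree $m$ and genus $g$. In particular, if $X$ is of general type, then $K_X\cdot C=\kappa m$ is unbounded among nodal symplectic spheres.
\end{cor}

This applies to all smooth surfaces of degree at least four in $\PP^3$, and to surfaces with $c_1^2>c_2$ (Example \ref{ex:555}). Each curve we construct is holomorphic for some almost complex structure compatible with $\omega$. Thus Segre's bound also has no counterpart for compatible almost complex structures.

A complete intersection can be deformed to one which contains a line. The next result shows that no algebraic rational curve is needed, and that for sufficiently ample surfaces the only obstruction is topological.

\begin{thm}\label{thm:ample}
Let $V\subset\PP^N$ be a smooth projective threefold. The following are equivalent.
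\begin{enumerate}
\item The hyperplane class is nonzero on $\pi_2(V)$.
\item There are positive integers $d$ and $e_0$ such that, for all $e\geq e_0$ and $m\geq1$, every smooth surface in $|\OO_V(e)|$ contains a nodal symplectic sphere of degree $md$.
\end{enumerate}
\end{thm}

Condition (1) holds whenever $V$ is simply connected, for example when $V$ is a Kobayashi hyperbolic hypersurface in $\PP^4$.

Let us compare these results with earlier constructions. Donaldson's theorem \cite{D} gives embedded symplectic curves of large degree, whose genus is quadratic in the degree. Gromov's $h$-principle gives immersed symplectic surfaces, but their double points can have either sign, see \cite{Li}. Lee and Serv\'an \cite{LS} constructed Lefschetz fibrations with infinitely many homologically distinct sections, in contrast with the geometric Mordell theorem. For our purpose we need many sections all of whose mutual intersections are positive. Parallel copies of a line do not work, since a line has self-intersection $-\kappa-2$. The last step of our proofs joins many curves along only a few of their intersection points. This device is used in the algebraic setting by Nishinou \cite{Ni}, who obtains nodal curves whose genus is linear in the degree. There one smooths enough nodes to ensure semiregularity, while here a spanning tree of nodes suffices.

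The main point is the following. An isotrivial elliptic surface can have many holomorphic sections. They meet each other positively, but almost all of them meet the zero section, which in our surfaces lies in the base locus of a pencil. We translate all the sections by one and the same antiholomorphic section. This does not change their mutual intersections, and for a suitable choice it moves arbitrarily many of them off the zero section. They then survive when the elliptic surface is smoothed to a surface of general type.

Some questions remain. Our almost complex structure depends on the curve, and we do not decide whether a single compatible one can have infinitely many rational curves. Our curves have large self-intersection and do not contradict the orbifold inequality from which (\ref{eq:BM}) is derived, see Remark \ref{rem:hodge}. Finally, we do not know whether every closed simply connected symplectic four-manifold contains a nodal symplectic sphere.

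\section{Multisections of a pencil}\label{sec:multi}
Let $x_0,\dots,x_N$ be homogeneous coordinates, let $U\subset\PP^N$ be the complement of $\{x_0=x_1=0\}$, and let
\[
\pi=(x_0:x_1)\colon U\to\PP^1,\qquad t=x_1/x_0 .
\]
In this section $X$ is either a member of $|\OO_V(e)|$ for a smooth threefold $V\subset\PP^N$, or the zero scheme of $N-2$ forms of fixed degrees. Varying the equations gives \emph{the family of $X$}, whose general member is a smooth surface. We allow $X$ to be arbitrarily bad away from the curves under consideration. The following notion is a variant of the braided and standard surfaces of \cite{AK, DS}.

\begin{defn}\label{def:multi}
Let $\Sigma$ be a compact oriented surface, possibly disconnected or with boundary. A $C^\infty$ map $\varphi\colon\Sigma\to U$ with image in $X$ is a \emph{multisection} if there is a finite set $Z$ in the interior of $\Sigma$, with oriented complex coordinates around its points, such that the following hold.
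\begin{itemize}
\item[(a)] The map $\varphi$ is holomorphic near $Z$. The scheme $X$ is a smooth surface along $\varphi(\Sigma\setminus Z)$, and has at worst rational double points along $\varphi(Z)$.
\item[(b)] The Jacobian of $\pi\circ\varphi$ is positive on $\Sigma\setminus Z$.
\item[(c)] There are only finitely many pairs $p\neq q$, not both in $Z$, with $\varphi(p)=\varphi(q)$. For each of them the images of $d\varphi_p$ and $d\varphi_q$ are complementary in the tangent space of $X$.
\end{itemize}
The pairs in (c) are called \emph{free}. A multisection without free pairs is called \emph{positive}.
\end{defn}

Since $\OO(1)|_U=\pi^*\OO(1)$, the degree of a closed multisection in $\PP^N$ is the degree of $\pi\circ\varphi$.

We use the theorem of Brieskorn and Tjurina \cite{Br, Tj}: after a finite base change, a flat deformation of a rational double point over a disk has a simultaneous resolution. That is, there is a proper map to its total space from a family which is smooth over the disk, inducing the minimal resolution on each fiber. We also recall that small deformations of a rational double point have at worst rational double points.

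\begin{lem}\label{lem:stable}
Let $\varphi$ be a multisection of $X=X_0$, and let the equations of $X_\lambda$ depend holomorphically on $\lambda$. For small $\lambda$ there are multisections $\varphi_\lambda$ of $X_\lambda$, with no more free pairs than $\varphi$, which converge to $\varphi$ in $C^\infty$ as $\lambda\to0$ and satisfy $\pi\circ\varphi_\lambda=\pi\circ\varphi$ near $\partial\Sigma$. If two components of $\Sigma$ meet at a smooth point of $X$, they meet at a nearby point of $X_\lambda$.
\end{lem}
\begin{proof}
Take a simultaneous resolution in a neighborhood of $\varphi(\Sigma)$. By (a), the map $\varphi$ lifts to its central fiber, holomorphically near $Z$. The resolved family is a submersion over the disk, so the lift extends to a $C^\infty$ family of maps to the nearby fibers. Around the image of each $z\in Z$ take a holomorphic product chart of this submersion. Using a cutoff function, we make the family of maps constant in this chart on a small disk $D_z$ around $z$. Near $\varphi(\partial\Sigma)$ the map $\pi|_X$ is a submersion, so we can keep $\pi\circ\varphi$ fixed there. Projecting to $X_\lambda$, we get maps $\varphi_\lambda$ which are holomorphic on $D=\bigcup D_z$. We take the disks so small that no free pair has both points in $\overline D$.

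Let $D'\Subset D$ be a union of smaller open disks around $Z$. Outside $D'$, the map $\varphi$ is an immersion into the smooth locus, it satisfies (b), and its only coincidences with other points of $\Sigma$ are the free pairs, which are transverse. These properties are preserved by $C^1$-small perturbations. So all other pairs $p\neq q$ with $\varphi_\lambda(p)=\varphi_\lambda(q)$ lie in $D'\times D'$. The components of the analytic set $\{\varphi_\lambda(p)=\varphi_\lambda(q)\}\subset D\times D$ which are not contained in the diagonal are therefore compact, and form a finite set. Also, $\pi\circ\varphi_\lambda$ is a nonconstant holomorphic map on each $D_z$. Hence only finitely many points of $D'$ are critical for it or are mapped to singular points of $X_\lambda$. Taking all these points as the new set $Z$ proves the first claim.

The last claim holds because both transverse intersections and isolated intersections of holomorphic disks in a smooth surface persist.
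\end{proof}

\begin{lem}\label{lem:generic}
Let $X$ be smooth and $\Sigma$ closed, and let $\varphi$ satisfy {\rm (a)} and {\rm (b)}. Then $\varphi$ can be approximated in $C^\infty$ by a multisection which is an immersion with only transverse double points. If $\varphi$ is a multisection, this can be done without increasing the number of free pairs.
\end{lem}
\begin{proof}
In holomorphic charts, add to $\varphi$ near each point of $Z$ a small polynomial map $\C\to\C^2$ of degree two, multiplied by a cutoff function equal to one near $\overline{D_z}$. By Sard's theorem, for general coefficients the result is an immersion with only transverse double points near $\overline D$. Thom's transversality theorem gives the same on all of $\Sigma$ after a perturbation supported outside $\overline D$. If $\varphi$ is a multisection, then as in the previous proof every double point either comes from a free pair or has both branches in $D'$. We add the latter points and the critical points over $\PP^1$ to $Z$.
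\end{proof}

\subsection{Relation to symplectic curves}
The next argument is that of Thurston and Gompf \cite{Th, Go}.

\begin{prop}\label{prop:sympl}
Suppose that $X$ has a positive multisection with closed domain $\Sigma$. Then every smooth member of the family of $X$ contains a nodal symplectic curve with domain $\Sigma$, whose components have the same degrees. Components of degree one are embedded. Components which met at $\ell$ smooth points of $X$ meet in at least $\ell$ points.

Any set of nodes of this curve can be smoothed. Each of the resulting curves is holomorphic for some compatible almost complex structure.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:stable} and \ref{lem:generic}, we may assume that $X$ is smooth and that $\varphi$ is an immersion with only transverse double points, near which it is holomorphic. These double points are positive. On a component of degree one, the branched covering $\pi\circ\varphi$ is bijective, so this component is embedded. The K\"ahler forms
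\[
\omega_\varepsilon=\frac{i}{2\pi}\partial\bar\partial\log\Big(|x_0|^2+|x_1|^2+\varepsilon\sum_{j\geq2}|x_j|^2\Big)
\]
converge on compact subsets of $U$ to the pull back of an area form of $\PP^1$. So for small $\varepsilon>0$, the form $\varphi^*\omega_\varepsilon$ is positive outside the disks on which $\varphi$ is holomorphic. On these disks it is positive for every $\varepsilon>0$.

To smooth a node, write the curve as $w_1w_2=0$ in holomorphic coordinates, replace it by $w_1w_2=c$, and join this to the old branches by cutoff functions on fixed annuli. For small $c$ the change on the annuli is $C^1$-small, so the curve remains symplectic and has no new double points. The complex structure near the remaining nodes extends to a compatible almost complex structure preserving the tangent spaces of the curve, since the relevant spaces of choices are contractible.

Finally, the smooth members form a connected family, and the K\"ahler forms in a given class form a convex set. By Moser's theorem, all the resulting symplectic manifolds are isomorphic.
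\end{proof}

\section{Construction of sections}\label{sec:model}
\subsection{Maps to an elliptic curve which omit the origin}
Let $E=\C/\Z[i]$. By the Weierstrass function we identify $E\setminus\{0\}$ with the affine curve
\[
w^2=\eta^3-\eta .
\]
Multiplication by $-1$ changes the sign of $w$. The points $\frac12$ and $\frac{1+i}2$ have coordinates $(\eta,w)=(1,0)$ and $(0,0)$.

\begin{lem}\label{lem:lattice}
For any $m$ and $\ell$, there are $b\in\Z$ and nonzero $a_1,\dots,a_m\in\Z[i]$ with $|a_j-a_{j'}|^2\geq2\ell+4$ for $j\neq j'$, such that each of the maps
\[
E\to E,\qquad \zeta\mapsto a_j\zeta+b\bar\zeta+\tfrac12
\]
omits the values $0$ and $\frac{1+i}2$.
\end{lem}
\begin{proof}
Put $c_j=1+(2j+1)i$. Let $b$ be a large multiple of $\prod|c_j|^2$, and put $a_j=bc_j/\bar c_j\in\Z[i]$. The ratios $c_j/\bar c_j$ are distinct, so the inequality holds for large $b$. For $\zeta\in\C$ we have
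\[
a_j\zeta+b\bar\zeta=\frac{2b\operatorname{Re}(c_j\zeta)}{|c_j|^2}\,c_j\in\R c_j .
\]
Thus the homomorphism $E\to\R/\Z$ given by $\zeta\mapsto\operatorname{Im}(\bar c_j\zeta)$ is equal to $\frac12$ on the image of the $j$-th map. It vanishes at $0$ and at $\frac{1+i}2$.
\end{proof}

\begin{lem}\label{lem:hyp}
Let $n\geq2$ and $k=\lfloor n/2\rfloor$. There is a polynomial $D(t)$ of degree $2n$ with simple roots having the following property. Let $H$ be the smooth complete curve $v^2=D(t)$, with involution $\iota(t,v)=(t,-v)$. Then there is a holomorphic map $h\colon H\to E$ with $h\circ\iota=-h$, which takes the value $0$ with multiplicity exactly $k$ at both points over $t=\infty$.
\end{lem}
\begin{proof}
The number $3k-n$ is $k$ or $k-1$. Take a polynomial $f$ of degree $2k$ with exactly $3k-n$ double roots, the other roots being simple. After multiplying $f$ by a general constant, $\pm1$ are not critical values. Then $f^3-f=G^2D$, where $G$ has degree $3k-n$ and $D$ has $2n$ simple roots. Define $h$ by $(\eta,w)=(f,Gv)$. The function $f$ has a pole of order $2k$ at each point over $\infty$, while $\eta$ has a double pole at $0\in E$.
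\end{proof}

\begin{prop}\label{prop:model}
Let $n$, $k$ and $D$ be as above. For any $m$ and $\ell$, there are $C^\infty$ functions $\eta_j,\xi_j\colon\C\to\C$, $1\le j\le m$, and a finite set $T\subset\C$ containing the roots of $D$, with the following properties.
\begin{enumerate}
\item We have $D\xi_j^2=\eta_j^3-\eta_j$, and $\eta_j$ has no zeros.
\item The functions are holomorphic near $T$ and near $\infty$. There are distinct nonzero constants $\gamma_j$ such that, as $t\to\infty$,
\[
\eta_j=1+O(t^{-2k}),\qquad \xi_j=\gamma_jt^{-n-k}\big(1+O(t^{-1})\big).
\]
\item For $j\neq j'$, the equality $(\eta_j,\xi_j)=(\eta_{j'},\xi_{j'})$ holds only at points of $T$. It holds at $\ell$ or more points where $D\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\widetilde T\subset H$ consist of the fixed points of $\iota$, the points over $\infty$, and the points where $(a_j-a_{j'})h=0$ for some $j\neq j'$. This set is finite and $\iota$-invariant. Let $T$ be its image in $\PP^1$, with $\infty$ removed. Choose a $C^\infty$ map $\psi\colon H\to H$ commuting with $\iota$, which collapses a small disk around each point of $\widetilde T$ to that point and is the identity outside slightly larger disks. Define
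\[
f_j=a_jh+b\,\overline{h\circ\psi}+\tfrac12\colon H\to E .
\]
If the disks are small, then $\psi$ is uniformly close to the identity. By Lemma \ref{lem:lattice} and compactness, $f_j$ then omits $0$ and $\frac{1+i}2$. Moreover $f_j\circ\iota=-f_j$, the map $f_j$ is holomorphic near $\widetilde T$, and
\begin{equation}\label{eq:diff}
f_j-f_{j'}=(a_j-a_{j'})h .
\end{equation}

The functions $\eta_j=\eta\circ f_j$ and $\xi_j=(w\circ f_j)/v$ are $\iota$-invariant. Near a fixed point of $\iota$, the function $w\circ f_j$ is an odd holomorphic function of the local coordinate $v$. So $\eta_j$ and $\xi_j$ descend to $C^\infty$ functions of $t$, holomorphic near $T$, and (1) holds. Near the points over $\infty$ we have $f_j=\frac12+a_jh$. At $\frac12\in E$, the function $w$ has a simple zero and $\eta-1$ has a double zero. This gives (2), with $\gamma_j$ a fixed nonzero multiple of $a_j$.

The first part of (3) follows from (\ref{eq:diff}). The kernel of $a_j-a_{j'}$ on $E$ has order $|a_j-a_{j'}|^2$, so at least $2\ell$ of its points are not $2$-torsion. Their preimages under the surjective map $h$ are not fixed by $\iota$ and do not lie over $\infty$. This gives the second part.
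\end{proof}

\subsection{The model surface}
Take any factorization $D=APR$ into polynomials, and consider the surface
\begin{equation}\label{eq:model}
R(t)\,u^2=P(t)\,y\,\big(y+A(t)\big)\big(y+2A(t)\big)
\end{equation}
in the space with coordinates $(t,u,y)$.

\begin{lem}\label{lem:surface}
The surface {\rm (\ref{eq:model})} has only rational double points, and they lie over the roots of $AP$. It has the $C^\infty$ sections
\begin{equation}\label{eq:sections}
u_j=PA^2\xi_j,\qquad y_j=A(\eta_j-1),\qquad 1\le j\le m .
\end{equation}
They are holomorphic near $T$ and pairwise disjoint over $\C\setminus T$. Any two of them meet in at least $\ell$ smooth points of the surface.
\end{lem}
\begin{proof}
Where $AP\neq0$, the right hand side has simple roots in $y$, so the surface is smooth. Over a root of $P$ there are three singular points, of type $A_1$. Over a root of $A$ there is one singular point, of type $D_4$. We have
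\[
Ru_j^2=PA^3D\xi_j^2=PA^3(\eta_j-1)\eta_j(\eta_j+1)=Py_j(y_j+A)(y_j+2A).
\]
The rest follows from Proposition \ref{prop:model}.
\end{proof}

\section{Spheres on complete intersections}\label{sec:ci}
\begin{proof}[Proof of Theorem \ref{thm:ci}]
We may assume that $X\subset\PP^{r+2}$ has multidegree $d_1\geq\dots\geq d_r\geq2$. Apply Proposition \ref{prop:model} with
\[
n=\kappa+2=\sum_{i=1}^r(d_i-1)-1 .
\]
By Proposition \ref{prop:sympl}, it suffices to find one member of the family of $X$ with a positive multisection consisting of $m$ sections of $\pi$, any two of which meet in $\ell$ smooth points. We write equations in the chart $x_0=1$.

First assume $d_1\geq3$. Factor $D=APR$ with $R=R_0\prod_{i=2}^r\alpha_i\beta_i$, where
\[
\deg A=1,\quad \deg P=d_1-3,\quad \deg R_0=d_1-2,\quad \deg\alpha_i=\deg\beta_i=d_i-1 .
\]
These degrees add up to $2n$. In affine coordinates $t,y,z_1,\dots,z_r$, consider the equations
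\[
R_0z_1z_r=Py(y+A)(y+2A),\qquad \alpha_iz_{i-1}=\beta_iz_i\quad(2\leq i\leq r).
\]
They have degrees $d_1,\dots,d_r$. The polynomials $\prod\alpha_i$ and $\prod\beta_i$ have no common root. So the last $r-1$ equations are linearly independent for every $t$, and their solutions are
\begin{equation}\label{eq:chain}
z_i=u\,\alpha_2\cdots\alpha_i\,\beta_{i+1}\cdots\beta_r,\qquad u\in\C .
\end{equation}
The first equation then becomes (\ref{eq:model}). The homogenizations of the factors of $D$ do not vanish at $t=\infty$, so the same calculation in the chart $x_1=1$ shows that the surface is smooth over $t=\infty$ in $U$.

Along the sections (\ref{eq:sections}), we have $y=O(t^{1-2k})$ and $z_i=O(t^{1-k})$. Hence $y/t$ and $z_i/t$ are holomorphic at infinity, and the sections extend to sections $\PP^1\to U$. By Lemma \ref{lem:surface} they form the required positive multisection, with $Z$ the set of points over $T\cup\{\infty\}$.

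Now assume that all $d_i$ are equal to two, so that $r\geq3$ and $n=r-1$. Factor $D=APR$ with $R=\prod_{i=2}^{r-1}\alpha_i\beta_i$, where $A$, $P$, $\alpha_i$ and $\beta_i$ have degree one. In affine coordinates $t,y,y',z_1,\dots,z_{r-1}$, take the $r$ quadrics
\[
yy'=AP,\qquad z_1z_{r-1}=Py-Ay',\qquad \alpha_iz_{i-1}=\beta_iz_i\quad(2\leq i\leq r-1).
\]
Solving the last equations as in (\ref{eq:chain}), the second one becomes $Ru^2=Py-Ay'$. Since $\eta_j$ has no zeros, we have the sections
\[
y=A\eta_j,\qquad y'=P/\eta_j,\qquad u=AP\xi_j/\eta_j .
\]
Where $P\neq0$, we have $y'\neq0$ on these sections, and nearby the surface is
\[
Ru^2=A\,(P^2-y'^2)/y' .
\]
This has only singular points of type $A_1$, over the root of $A$. The case $A\neq0$ is symmetric. As before, the surface is smooth over $\infty$, the sections extend holomorphically there, and Proposition \ref{prop:model} (3) describes their intersections.
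\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
Take $\ell=g+1$ above. Smooth one node between each two consecutive spheres, and $g$ further nodes between the first two. By Proposition \ref{prop:sympl}, this gives an irreducible nodal symplectic curve of degree $m$ and genus $g$.
\end{proof}

\begin{example}\label{ex:555}
A smooth intersection of three quintics in $\PP^5$ has $\kappa=9$, $c_1^2=81\cdot125$ and $c_2=75\cdot125$. Its algebraic curves satisfy (\ref{eq:BM}), but it contains nodal symplectic spheres of canonical degree $9m$ for every $m\geq1$.
\end{example}

\begin{rem}\label{rem:hodge}
Miyaoka obtains (\ref{eq:BM}) by combining an orbifold Miyaoka--Yau inequality with the inequality $K_X^2\,C^2\leq(K_X\cdot C)^2$ of the Hodge index theorem. The curves in Theorem \ref{thm:ci} satisfy $C^2\geq\ell m(m-1)-(\kappa+2)m$, so for large $m$ they violate the latter. This is possible because $b^+>1$. By contrast, on a cubic surface an embedded symplectic sphere of degree one has square $-1$ and lies in one of $27$ classes. So at most $27$ of them can meet each other positively.
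\end{rem}

\section{Spheres on ample surfaces in general threefolds}\label{sec:ample}
Let $V\subset\PP^N$ be a smooth threefold, and write $V_c=V\cap\{x_1=cx_0\}$. We regard sections of $\OO_V(e)$ as functions in the chart $x_0=1$.

\subsection{Filling in sections near a fiber}
The model sections are tangent to each other to high order at infinity. We use this to absorb negative intersections, at the cost of raising the degree of the surface.

Let $X=\{s=0\}\in|\OO_V(e)|$. Let $\{p_i\}$ be a finite set of points of $X\cap U$ over $t=0$, at which $X$ is smooth and $\pi|_X$ is a submersion. Choose a polynomial $u$ in the affine coordinates such that $t$, $u$ and $y=s$ are local coordinates on $V$ centered at each $p_i$. Take disjoint coordinate neighborhoods
\[
Q_i=\{|t|,|u|,|y|\leq r_0\}
\]
of these points, and let $0<r<r_0$.

Consider $m$ disjoint sections of $X$ over the circle $|t|=r$, lying in the interior of $Q_i$. Their $u$-coordinates form a loop of ordered $m$-tuples of distinct points in a disk. We say that they have \emph{twist} $\nu$ if this loop is freely homotopic to $\theta\mapsto(c_1e^{i\nu\theta},\dots,c_me^{i\nu\theta})$, where $\theta=\arg t$ and the $c_j$ are distinct. A single section has every twist.

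\begin{prop}\label{prop:fill}
For each $M\geq1$ there is $\mu_0$, depending only on $M$, $e$ and $\deg u$, with the following property. Let $\varphi\colon\Sigma\to X$ be a multisection lying over $\{|t|\geq r\}\subset\PP^1$, whose part over $|t|=r$ is $\partial\Sigma$. Suppose that the boundary circles are disjoint sections over $|t|=r$ in the interiors of the $Q_i$, and that those in $Q_i$ have twist $\nu_i\geq-M$. Let $\Sigma'$ be obtained by capping each boundary circle with a disk.

Then, for every $\mu\geq\mu_0$, some $X'\in|\OO_V(e+\mu)|$ has a multisection with domain $\Sigma'$ and no more free pairs than $\varphi$. Each cap is a section over $|t|\leq r$, and any two caps belonging to the same $Q_i$ meet at a smooth point of $X'$.
\end{prop}

It is essential that $\mu_0$ does not depend on the number of boundary circles.

\begin{proof}
Put $a=\max\{e,2\deg u\}$, $n=\mu-a$ and $k=\lfloor n/2\rfloor$. Take $\mu_0=3a+2M$, so that $a-k\leq-M$. Apply Proposition \ref{prop:model} with $\ell=1$ and with $m$ the total number of boundary circles. Factor $D=APR$ with
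\[
\deg A=a,\qquad\deg P=\mu-2a,\qquad\deg R=\mu-a .
\]
The sections (\ref{eq:sections}) satisfy
\begin{equation}\label{eq:decay}
u_j=\gamma'_jt^{a-k}\big(1+O(t^{-1})\big),\qquad y_j=O(t^{a-2k}),
\end{equation}
with distinct constants $\gamma_j'$. In particular they are bounded on $\C$. Fix $\delta>0$ such that $|\delta u_j|,|\delta y_j|<r_0/2$ everywhere. Define
\[
S_\lambda=\lambda^\mu\Big[P(t/\lambda)\,s\,\big(s+\delta A(t/\lambda)\big)\big(s+2\delta A(t/\lambda)\big)-\delta R(t/\lambda)\,u^2\Big].
\]
By the choice of $a$, every term has degree at most $e+\mu$. So $S_\lambda$ is a section of $\OO_V(e+\mu)$. It is polynomial in $\lambda$, and $S_0$ is a nonzero multiple of $x_1^\mu s$. We take $X'=\{S_\lambda=0\}$ for small $\lambda\neq0$, and construct the multisection in three parts.

Over $|t|\geq r$, the surface $\{S_0=0\}$ coincides with $X$ in $U$. Lemma \ref{lem:stable} moves $\varphi$ into $X'$, and the twists of the $u$-coordinates do not change.

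Over $|t|\leq r/2$, note that $X'\cap Q_i$ is given by the equation (\ref{eq:model}) in the coordinates $(t/\lambda,u/\delta,y/\delta)$. So it contains the sections
\[
u=\delta u_j(t/\lambda),\qquad y=\delta y_j(t/\lambda).
\]
In each $Q_i$ we take as many of them as there are boundary circles. By Lemma \ref{lem:surface}, they form a positive multisection, and they meet pairwise at smooth points once $\lambda T\subset\{|t|<r/2\}$. By (\ref{eq:decay}), for small $\lambda$ they have twist $a-k$ over $|t|=r/2$.

Over $r/2\leq|t|\leq r$, the equation of $X'\cap Q_i$ has the form $y+O(\lambda)=0$. By Rouch\'e's theorem, this part of $X'$ is the graph of a holomorphic function of $(t,u)$. So a section is specified by its $u$-coordinate, and a homotopy of loops of distinct points gives disjoint sections over an annulus. On a thin annulus around $|t|=3r/4$, take the holomorphic sections
\[
u=c_j\,t^{a-k}\,(t-3r/4)^{\nu_i-a+k},
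\]
where the $c_j$ are small and distinct. The last exponent is nonnegative. These sections have twist $a-k$ on the inner boundary and twist $\nu_i$ on the outer boundary. Hence they can be joined smoothly to the other two parts by disjoint sections. They meet each other only over $t=3r/4$, where they are holomorphic, so no free pair is created.
\end{proof}

\subsection{Existence of a multisection of genus zero}
In this subsection we assume that the hyperplane class is nonzero on $\pi_2(V)$. Choose $x_0$ and $x_1$ general, so that the surface $V_0$ and the curve $B=V\cap\{x_0=x_1=0\}$ are smooth and connected. Put $W=V_0\setminus B$. Let $s$ and $s'$ be general cubic forms. For small $\theta_0$ and $r$, the closures of the curves
\[
F_{\theta,t}=\{s=\theta s'\}\cap(V_t\setminus B),\qquad|\theta|\leq\theta_0,\quad|t|\leq r,
\]
are smooth and transverse to $B$. So these curves form a trivial $C^\infty$ fiber bundle, and we identify them all with $F=F_{0,0}$. Let $\gamma\in\pi_1(F)$ be a small positive loop around a puncture.

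Consider also the family of curves $\{zs=s'\}\cap W$ over the disk $\Delta=\{|z|\leq1/\theta_0\}$. We call a continuous section of it \emph{regular} if it passes only through smooth points of the fibers. Since $\theta=1/z$, the boundary of a section is a loop in $F$. A base point of the pencil gives a constant regular section $\sigma_0$ with trivial boundary loop. The following lemma is an application of the Zariski--van Kampen method. For the centrality used in its proof, compare \cite{No}.

\begin{lem}\label{lem:vk}
For some $d>0$, the loop $\gamma^{-d}$ is a product of conjugates of the boundary loops of regular sections $\sigma_1,\dots,\sigma_q$ over $\Delta$.
\end{lem}
\begin{proof}
Since $W$ is an affine surface, it is obtained from its end by attaching handles of index at least two. So the fundamental group of the normal circle bundle of $B$ surjects onto $\pi_1(W)$, and the image of $\gamma$ is central. By the Lefschetz theorem, $\pi_2(V_0)\to\pi_2(V)$ is surjective. Thus there is a sphere in $V_0$ whose intersection number $d$ with $B$ is positive. Making it transverse to $B$, we see that $\gamma^d=1$ in $\pi_1(W)$.

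The pencil spanned by $s$ and $s'$ on $V_0$ is a Lefschetz pencil, and all of its members are irreducible. Indeed, a reducible member would be $C_1+C_2$ with $C_1\cdot C_2=1$. Then $C_i^2=3\deg C_i-1\geq2$, which contradicts the Hodge index theorem.

Let $Y\to\PP^1$ be the blow up of $W$ at the base points. It is a fiber bundle outside a finite subset $\Lambda$ of the interior of $\Delta$. Using $\sigma_0$, the fundamental group of this bundle is $\pi_1(F)\rtimes\pi_1(\PP^1\setminus\Lambda)$. Let $\tau_j$ be standard generators around the points of $\Lambda$. Since the fibers are reduced and irreducible, $\pi_1(W)=\pi_1(Y)$ is the quotient by the $\tau_j$. So the kernel of $\pi_1(F)\to\pi_1(W)$ is normally generated by the elements
\[
c\,\tau_j(c)^{-1},\qquad c\in\pi_1(F).
\]
The inverse of such an element is conjugate to the element associated with $c^{-1}$. Hence $\gamma^{-d}$ is a product of conjugates of these elements.

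It remains to realize each of them by a section. Take a system of standard generators whose first member is $\tau_j$ and whose product is $\partial\Delta$. Remove small disks around $\Lambda$ from $\Delta$. The rest retracts to a wedge of circles, so over it there is a section which lifts $\tau_j$ to $c\tau_jc^{-1}$ and lifts the other generators as $\sigma_0$ does. Around each hole it is fiberwise homotopic to $\sigma_0$, so it extends to a regular section. Its boundary loop is $c\,\tau_j(c)^{-1}$.
\end{proof}

\begin{prop}\label{prop:seed}
For some $e$, there is a smooth $X\in|\OO_V(e)|$ with a positive multisection whose domain is a sphere.
\end{prop}
\begin{proof}
We first construct a multisection with free pairs. After shrinking $r$, the sections $\sigma_0,\dots,\sigma_q$ extend to sections of the family $\{zs=s'\}\cap(V_t\setminus B)$ over $\Delta\times\{|t|\leq r\}$, passing through smooth points of the fibers. Take distinct nonzero $t_1,\dots,t_q$ with $|t_l|<r$, put $p(t)=\prod(t-t_l)$, and let
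\[
X_\lambda=\{p(t)s=\lambda s'\}\in|\OO_V(q+3)|
\]
for small $\lambda\neq0$. The set $\{|p(t)|\leq|\lambda|/\theta_0\}$ consists of small disks $\Delta_l$ around the $t_l$, each identified with $\Delta$ by $z=p(t)/\lambda$. Over $\Delta_l$, the surface $X_\lambda$ has sections given by $\sigma_0$ and $\sigma_l$. Over the rest of $\{|t|\leq r\}$ its fibers are $F_{\lambda/p(t),t}$, so it is a product with $F$.

Near the puncture encircled by $\gamma$, the functions $x_0$ and $x_1$, divided by a nonvanishing homogeneous coordinate, are local coordinates on $\{s=0\}$. Setting them equal to $(\varepsilon/t,\varepsilon)$ gives a section over $\{|t|\geq r\}\subset\PP^1$ with boundary loop $\gamma^{-1}$. It persists in $X_\lambda$ for small $\lambda$.

We lift the map $\PP^1\to\PP^1$, $t=\zeta^d$, to $X_\lambda$. Over $|t|\geq r$ we use the section just constructed, and get the boundary loop $\gamma^{-d}$. On one of the $d$ disks over $\Delta_l$ we use $\sigma_l$, and on the others we use $\sigma_0$. What remains is a planar surface, on which a lift is the same as a map to $F$. By Lemma \ref{lem:vk}, such a map with the given boundary values exists.

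The lift passes only through smooth points of the fibers. So it persists when $X_\lambda$ is replaced by a nearby smooth surface $X$. By a fiberwise homotopy we make it $C^\infty$, and holomorphic near $\zeta=0$ and $\zeta=\infty$. By Lemma \ref{lem:generic}, we obtain a multisection $\varphi\colon S^2\to X$ which is an immersion with only transverse double points.

Now suppose that $\varphi$ has a free pair. By moving one branch slightly, we may assume that the corresponding double point lies over a value outside $\pi(\varphi(Z))$, and is the only double point over that value. By a linear change of $x_0,x_1$, let this value be $t=0$. Let $\{p_i\}$ be the points of $\varphi(S^2)$ over it, and remove from $S^2$ the part over a small disk around $t=0$. There are two boundary circles near the double point, with twist $\pm1$, and one near each of the other $p_i$. Proposition \ref{prop:fill} with $M=1$ gives a multisection of genus zero with fewer free pairs, on a surface of higher degree. We apply Lemmas \ref{lem:stable} and \ref{lem:generic} again, and repeat until no free pair is left.
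\end{proof}

\subsection{Spheres of unbounded degree}
\begin{proof}[Proof of Theorem \ref{thm:ample}]
A symplectic sphere has positive degree, so (2) implies (1). Assume (1), and take $X\in|\OO_V(e)|$ and $\varphi\colon S^2\to X$ as in Proposition \ref{prop:seed}. Let $d$ be the degree of $\varphi$. By Lemma \ref{lem:generic}, we may assume that $\varphi$ is an immersion with only transverse double points. Choose the coordinate $t$ so that $0\notin\pi(\varphi(Z))$. Let $p_1,\dots,p_d$ be the points of $\varphi(S^2)$ over $t=0$, and choose $u$ and the $Q_i$ as above. Take $r$ so small that the part of $\varphi$ over $|t|\leq r$ consists of one section in the interior of each $Q_i$, and is disjoint from $Z$. Let $\Sigma\subset S^2$ be the part over $|t|\geq r$.

Since $\Sigma$ is connected and has nonempty boundary, the normal bundle of $\varphi|_\Sigma$ is trivial. So $\varphi|_\Sigma$ extends to an orientation preserving local diffeomorphism
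\[
\Phi\colon\Sigma\times\{w\in\C:|w|<\varepsilon\}\to X .
\]
We choose it to be holomorphic near $Z\times\{0\}$, and so that $\pi\circ\Phi$ is independent of $w$ near $\partial\Sigma$. Let $\nu_i$ be the winding number of $\partial(u\circ\Phi)/\partial(\operatorname{Re}w)$ at $w=0$ along the $i$-th boundary circle, oriented by $\arg t$. Choose $M\geq1$ with $\nu_i\geq-M$ for all $i$, and let $\mu_0$ be given by Proposition \ref{prop:fill}. Put $e_0=e+\mu_0$.

Now let $m$ be arbitrary. For sufficiently small $\varepsilon'>0$, consider the $m$ maps $\Phi(\,\cdot\,,j\varepsilon')$, $1\leq j\leq m$. Since $\Phi$ is a local diffeomorphism, all their intersections and self-intersections lie near the double points of $\varphi$. All their critical points over $\PP^1$ lie near $Z$. At these places the maps are holomorphic. Thus together they form a positive multisection, whose boundary circles in $Q_i$ have twist $\nu_i$.

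By Proposition \ref{prop:fill}, for every $e'\geq e_0$ some member of $|\OO_V(e')|$ has a positive multisection consisting of $m$ spheres of degree $d$, any two of which meet at a smooth point. By Proposition \ref{prop:sympl}, every smooth member of $|\OO_V(e')|$ contains a nodal symplectic curve consisting of $m$ pairwise intersecting spheres of degree $d$. Smoothing one node between each two consecutive spheres gives a nodal symplectic sphere of degree $md$.
\end{proof}

\end{document}
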